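\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bfC}{{\mathbf C}}
\newcommand{\bfR}{{\mathbf R}}
\newcommand{\tg}{{\tilde g}}
\newcommand{\tn}{{\widetilde\nabla}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of reductiveness]{A short proof of the
Lichnerowicz-Matsushima theorem for conformally Einstein-Maxwell
K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a positive Killing potential on a compact K\"ahler manifold
$(M,g)$, and suppose that the scalar curvature of $\tg=f^{-2}g$ is constant.
By a theorem of Futaki-Ono and Lahdili, the centralizer of $J\grad f$ in the
reduced automorphism group is the complexification of its subgroup of
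isometries. In this paper we give a short proof by working with $\tg$ instead
of $g$. The proof differentiates the scalar curvature of $\tg$ along the
Hamiltonian part of a holomorphic vector field, and integrates against one
test function. The resulting formula also gives the Calabi decomposition for
$f$-extremal K\"ahler metrics.
\end{abstract}

\maketitle

\section{Introduction.}

Let $(M,J,g)$ be a compact connected K\"ahler manifold, and $f$ a positive
smooth function for which $K=J\grad f$ is a Killing vector field. When
$\tg=f^{-2}g$ has constant scalar curvature, one calls $\tg$ a conformally
K\"ahler, Einstein-Maxwell metric and $g$ a {\it conformally Einstein-Maxwell
K\"ahler metric}. Besides the K\"ahler metrics of constant scalar curvature,
examples of $\tg$ include the Einstein metrics of Page \cite{Page} and
Chen-LeBrun-Weber \cite{CLW}, and the non-Einstein metrics of LeBrun
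\cite{L1}, \cite{L2}. The general theory was set up by Apostolov-Maschler
\cite{AM}.

Futaki-Ono \cite{FO} and, independently, Lahdili \cite{La1} proved that such a
metric forces the centralizer of $K$ in the reduced automorphism group to be
reductive. For constant $f$ this goes back to Matsushima \cite{Mat} and
Lichnerowicz \cite{Lic}. Both proofs depend on an identity comparing a weighted
fourth order operator $L$ with its complex conjugate $\overline L$. In \cite{FO}
the identity is deduced from the moment map formula of \cite{AM}, which in turn
is proved by expressing the scalar curvature of $\tg$ through $g$ and $f$ and
varying each term. In \cite{La1} the weighted operator is expanded in terms of
the unweighted one, and the known identity for the latter is applied. For more
general weights see Lahdili \cite{La2}, Inoue \cite{Inoue} and the recent survey
\cite{Fu26}.

In this paper we show that these computations can be avoided. Write a
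holomorphic vector field commuting with $K$ as $\grad a+Y$ with $Y$ Hamiltonian,
and put $h=\mathcal L_Y\tg$. The tensor $h$ is $J$-anti-invariant, whereas $\tg$
and its Ricci tensor are $J$-invariant. So two of the three terms in the
Riemannian first variation of the scalar curvature vanish, and what remains says
that $h$ is $L^2$-orthogonal to every $\tg$-Hessian. But the anti-invariant part
of the $\tg$-Hessian of $a/f$ is $-fh/2$. Hence $h=0$. We need neither the
moment map, nor the operators $L$ and $\overline L$ or their unweighted
versions, nor even the expression of the scalar curvature of $\tg$ in terms of
$g$ and $f$.

For constant $f$ this is a form of the classical argument of Lichnerowicz, and
the ingredients are individually well known. The $J$-invariance of the Ricci
tensor of $\tg$ is the starting point of \cite{L1} and \cite{AM}. The
orthogonality of an invariant Ricci tensor to anti-invariant variations of the
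metric is the basis of the work of Blair-Ianus \cite{BI}. The relation between
the two Hessians is an instance of the conformal covariance of the operator
defining Einstein scales, see \cite{BEG}. Our contribution is to observe that,
with the test function $a/f$, the classical argument can be carried out directly
in the non-K\"ahler metric $\tg$.

In section 2 we state the theorem and reduce it, by standard Lie theory, to a
statement on vector fields. In section 3 we prove an integral formula and deduce
the theorem. In section 4, which is not needed for the main theorem, we apply
the same formula to $f$-extremal K\"ahler metrics.

\section{The reduced automorphism group and the main theorem.}

Let $m=\dim_\bfC M$ and $\omega=g(J\cdot,\cdot)$. Gradients are always taken
with respect to $g$. We regard holomorphic vector fields as real vector fields
$X$ with $\mathcal L_XJ=0$. The {\it reduced automorphism group} $G$ is the
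identity component of the kernel of the natural homomorphism from
$\mathrm{Aut}_0(M)$ to the Albanese torus. It is a closed complex Lie subgroup
of $\mathrm{Aut}(M)$, and its Lie algebra $\mathfrak g$ consists of the
holomorphic vector fields of the form
\begin{equation}\label{X}
X=\grad a+J\grad b
\end{equation}
with real smooth functions $a$ and $b$, see \cite{Gau}. The $(1,0)$-part of $X$
is that of the gradient of $u=a+ib$. Thus $X=0$ means $\overline\partial u=0$,
and $X$ determines its {\it potential} $u$ up to a constant.

Throughout the paper $f>0$, the vector field $K=J\grad f$ is Killing, and $S$
denotes the scalar curvature of $\tg=f^{-2}g$. Since $K$ preserves $g$ and
$\omega$, it belongs to $\mathfrak g$. We put
$$
G^K=\{\sigma\in G\ |\ \mathrm{Ad}(\sigma)K=K\},\qquad
H=\mathrm{Isom}(M,g)\cap G^K,
$$
and denote their Lie algebras by $\mathfrak g^K$ and $\mathfrak k$. Then $G^K$
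is a closed complex subgroup of $G$, and $H$ is compact. The result to be proved
is Theorem 2.1 of \cite{FO}.

\begin{thm}[\cite{FO}, \cite{La1}]\label{main}
If $S$ is constant, then $G^K$ is the complexification of $H$, and is therefore
reductive.
\end{thm}

For $X\in\mathfrak g$ the bracket $[K,X]$ has potential $Ku$, and $Ku$ vanishes
at a maximum point of $f$. Hence $X\in\mathfrak g^K$ if and only if $Ka=Kb=0$.
In that case
\begin{equation}\label{Yf}
(J\grad b)f=-Kb=0.
\end{equation}
Moreover, $X\in\mathfrak g^K$ lies in $\mathfrak k$ if and only if $a$ is
constant. Indeed, if $X$ is Killing then
$0=\operatorname{div}X=\operatorname{div}\grad a$, and if $a$ is constant then
$X$ preserves both $\omega$ and $J$. In particular
$\mathfrak k\cap J\mathfrak k=0$.

The passage from Lie algebras to groups involves no curvature and is the same
for any proof of Theorem \ref{main}. We include it for completeness, using two
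textbook facts.
\begin{itemize}
\item[(A)] The complexification of a compact Lie group $H$ has Lie algebra
$\mathfrak k\otimes\bfC$ and satisfies $H^\bfC=H\exp(i\mathfrak k)$. Every Lie
group homomorphism from $H$ to a complex Lie group extends holomorphically to
$H^\bfC$ (\cite{HN}, sections 15.1 and 15.2).
\item[(B)] The centralizer of a compact torus $T$ in a connected Lie group $G$
is connected. For compact $G$ this is Corollary 4.51 of \cite{Knapp}. In
general, by the Cartan-Malcev-Iwasawa theorem (\cite{Ho}, Chapter XV, Theorem
3.1), $T$ lies in a compact connected subgroup $C$ such that $G\cong C\times E$
as manifolds, equivariantly for conjugation by $C$, where $E$ is a linear
representation of $C$. The centralizer is then the connected set
$Z_C(T)\times E^T$.
\end{itemize}

\begin{lem}\label{group}
If $\mathfrak g^K=\mathfrak k\oplus J\mathfrak k$, then the homomorphism
$\rho:H^\bfC\to G^K$ extending the inclusion of $H$ is an isomorphism.
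\end{lem}

\begin{proof}
The closure of $\{\exp(tK)\ |\ t\in\bfR\}$ in $H$ is a torus whose centralizer
in $G$ is $G^K$. So $G^K$ is connected by (B). As the differential of $\rho$ is
bijective, $\rho$ is onto.

Suppose that $\rho(k\exp(-iZ))=1$ with $k\in H$ and
$Z=J\grad b\in\mathfrak k$. Then the flow $\psi_t$ of $-JZ=\grad b$ satisfies
$\psi_1=k^{-1}$. Thus $\psi_1$ preserves the volume form $dv$ of $g$, and
$$
0=\int_M(b\circ\psi_1-b)\,dv=\int_0^1\!\!\int_M|\grad b|^2\circ\psi_t\ dv\,dt.
$$
Hence $Z=0$ and $k=1$, and $\rho$ is injective by (A).
\end{proof}

\section{Integral formula for the conformal metric}

For a symmetric $2$-tensor $B$ we write $B^-=\frac12(B-B(J\cdot,J\cdot))$. We
call $B$ {\it invariant} if $B^-=0$, and {\it anti-invariant} if $B^-=B$.
Invariant and anti-invariant tensors are pointwise orthogonal for any Hermitian
metric, in particular for $\tg$.

Since $J$ is parallel for the Levi-Civita connection $\nabla$ of $g$, any real
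function $b$ satisfies
\begin{equation}\label{Ham}
\mathcal L_{J\grad b}\,g=-\nabla^2b(J\cdot,\cdot)-\nabla^2b(\cdot,J\cdot)
=-2(\nabla^2b)^-(J\cdot,\cdot).
\end{equation}
This tensor is anti-invariant. Taking $b=f$ we also see that
$(\nabla^2f)^-=0$, because $K$ is Killing.

In what follows a tilde marks the objects belonging to $\tg$, and the norms and
inner products of tensors are those of $\tg$.

\begin{lem}\label{conformal}
The Ricci tensor $\widetilde{\Ric}$ is invariant, and for every real function
$a$ we have $(\tn^2(a/f))^-=f^{-1}(\nabla^2a)^-$.
\end{lem}

\begin{proof}
Modulo pointwise multiples of $g$, the formulae for the conformal change of the
Ricci tensor and of the connection (\cite{Besse}, Theorem 1.159) give
\begin{align*}
\widetilde{\Ric}&\equiv\Ric+(2m-2)f^{-1}\nabla^2f,\\
f\,\tn^2\varphi&\equiv f\,\nabla^2\varphi+df\otimes d\varphi+d\varphi\otimes df
=\nabla^2(f\varphi)-\varphi\,\nabla^2f.
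\end{align*}
The tensors $g$, $\Ric$ and $\nabla^2f$ are invariant. Put $\varphi=a/f$ and
take anti-invariant parts.
\end{proof}

In the next theorem no assumption is made on $S$.

\begin{thm}\label{formula}
Let $X=\grad a+J\grad b\in\mathfrak g^K$, and put $Y=J\grad b$. Then
\begin{equation}\label{integral}
\int_M\frac af\,Y(S)\,d\tilde v=-\frac12\int_Mf\,|\mathcal L_Y\tg|^2\,d\tilde v.
\end{equation}
If these integrals vanish, then $X\in\mathfrak k\oplus J\mathfrak k$.
\end{thm}

\begin{proof}
Put $h=\mathcal L_Y\tg$. By \eqref{Yf} we have $h=f^{-2}\mathcal L_Yg$, which is
anti-invariant by \eqref{Ham}. Pull back $\tg$ by the flow of $Y$. The first
variation formula for the scalar curvature of a Riemannian metric
(\cite{Besse}, Theorem 1.174) gives
\begin{equation}\label{variation}
Y(S)=\tn^i\tn^jh_{ij}-\tn^i\tn_i(\tr_{\tg}h)-\langle\widetilde{\Ric},h\rangle
=\tn^i\tn^jh_{ij}
\end{equation}
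in real indices, since $h$ is orthogonal to the invariant tensors $\tg$ and
$\widetilde{\Ric}$.

On the other hand $X$ preserves $J$, so that $\mathcal L_Xg=2\nabla^2a+f^2h$ is
invariant. This means $(\nabla^2a)^-=-\frac12f^2h$, and Lemma \ref{conformal}
gives $(\tn^2(a/f))^-=-\frac12fh$. Multiplying \eqref{variation} by $a/f$ and
integrating by parts, we obtain
$$
\int_M\frac af\,Y(S)\,d\tilde v=\int_M\langle\tn^2(a/f),h\rangle\,d\tilde v
=-\frac12\int_Mf\,|h|^2\,d\tilde v.
$$

If this is zero, then $Y$ preserves $g$ as well as $\omega$, and is holomorphic.
So is $J(X-Y)=J\grad a$. Since $Ka=Kb=0$, both of these Hamiltonian vector
fields lie in $\mathfrak k$, and
$X=Y-J(J\grad a)\in\mathfrak k\oplus J\mathfrak k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $S$ is constant, the left hand side of \eqref{integral} is zero for every
$X\in\mathfrak g^K$. Hence $\mathfrak g^K=\mathfrak k\oplus J\mathfrak k$, and
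Lemma \ref{group} shows that $G^K=H^\bfC$.
\end{proof}

\begin{rem}
The measures $f\,d\tilde v=f^{-2m+1}dv$ and $f^{-1}d\tilde v=f^{-2m-1}dv$ in
\eqref{integral} are the two weighted measures of \cite{AM} and \cite{FO}. Here
they are produced by the test function $a/f$. The formula \eqref{integral}
corresponds to the identity for $\overline L-L$ (\cite{FO}, Lemma 3.4;
\cite{La1}, Proposition 3) applied to $u$ and paired with $u$. What is different
is its derivation.
\end{rem}

\section{Calabi decomposition for $f$-extremal K\"ahler metrics}

Following \cite{FO}, we call $g$ an {\it $f$-extremal K\"ahler metric} if
$\grad S$ is holomorphic. As $K$ preserves $\tg$ we have $KS=0$, so that
$\Xi=J\grad S$ then belongs to $\mathfrak k$. Calabi's structure theorem
\cite{Cal} was extended to such metrics in Theorem 3.8 of \cite{FO} and in
\cite{La1}. This extension also follows from Theorem \ref{formula}.

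\begin{thm}[\cite{FO}, \cite{La1}]\label{Calabi}
Let $g$ be $f$-extremal, and let $\mathfrak g^K_\lambda$ be the
$\lambda$-eigenspace of the endomorphism $X\mapsto[\grad S,X]$ of
$\mathfrak g^K$. Then the following hold.
\begin{itemize}
\item[(a)] $\mathfrak g^K=\mathfrak g^K_0\oplus
\bigoplus_{\lambda>0}\mathfrak g^K_\lambda$, and
$[\mathfrak g^K_\lambda,\mathfrak g^K_\nu]\subset\mathfrak g^K_{\lambda+\nu}$.
\item[(b)] $\mathfrak g^K_0=\mathfrak k\oplus J\mathfrak k$. This is a maximal
reductive subalgebra of $\mathfrak g^K$, and its center contains $\grad S$.
\end{itemize}
\end{thm}

\begin{proof}
Put $d\mu=f^{-1}d\tilde v$. We identify $X\in\mathfrak g^K$ with its potential
$u=a+ib$ normalized by $\int_Mu\,d\mu=0$, and use the Hermitian product of
$L^2(d\mu)$. By \eqref{Yf}, each element of $\mathfrak k$ preserves $f$, and
hence $d\mu$ and $S$. This applies to $\Xi$, so the endomorphism
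$X\mapsto[\grad S,X]=-J[\Xi,X]$ becomes the Hermitian operator $Au=-i\,\Xi u$.
Since $\Xi b=-Y(S)$ for $Y=J\grad b$, Theorem \ref{formula} gives
$$
(Au,u)=\int_M(a\,\Xi b-b\,\Xi a)\,d\mu=-2\int_Ma\,Y(S)\,d\mu
=\int_Mf\,|\mathcal L_Y\tg|^2\,d\tilde v.
$$
Thus $A$ is diagonalizable with non-negative eigenvalues. Together with the
Jacobi identity this proves (a).

If $Au=0$, then $X\in\mathfrak k\oplus J\mathfrak k$ by the last assertion of
Theorem \ref{formula}. Conversely $\mathfrak k$ preserves $g$ and $S$, and so
commutes with $\grad S$. Hence
$\mathfrak g_0^K=\mathfrak k\oplus J\mathfrak k$. This algebra is reductive, and
$\grad S=-J\Xi$ is central in it.

Finally, $\mathfrak n=\bigoplus_{\lambda>0}\mathfrak g_\lambda^K$ is a nilpotent
ideal by (a). A subalgebra $\mathfrak r$ strictly containing $\mathfrak g_0^K$
has the non-zero nilpotent ideal $\mathfrak r\cap\mathfrak n$, which does not
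commute with $\grad S$. Since nilpotent ideals of a reductive Lie algebra are
central, $\mathfrak r$ is not reductive. This proves (b).
\end{proof}

\end{document}
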